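\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Nonlocal operators with smooth eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlocal operators whose kernel is an even, nonintegrable L\'evy density with $m\geq1$ locally integrable derivatives away from the origin. We prove that the Dirichlet eigenfunctions are of class $C^m$ in every bounded open set if and only if the truncated symbol diverges in logarithmic neighborhoods of $\R^N$ in $\C^N$. If this condition fails, there is a set whose first eigenfunction has no interior Sobolev regularity of positive order. For every order of the operator we also find how fast the gradient of the kernel may grow at the origin. In particular, there are kernels, smooth away from the origin, for which the first eigenfunction of a ball is nowhere H\"older continuous.
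\end{abstract}
\maketitle

\section{Introduction and Main results}

The Dirichlet eigenfunctions of $-\Delta$ in a bounded open set $\Omega\subset\R^N$ are bounded and smooth in $\Omega$, however rough the boundary is. The same is true for the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, whose kernel is a multiple of $|z|^{-N-2s}$. In both cases the usual proof is a bootstrap, which works because inverting the operator gains a positive number of derivatives. For operators of order near zero, such as the logarithmic Laplacian \cite{CW19}, there is no such gain. In this work we determine when the smoothness of a general kernel is nevertheless passed on to the eigenfunctions.

Throughout, $j:\R^N\to[0,\infty]$ is measurable and satisfies, for some $\sigma\in(0,2]$,
\begin{equation}\label{levy}
j(z)=j(-z),\qquad \int_{\R^N}\min\{1,|z|^\sigma\}j(z)\,dz<\infty,\qquad \int_{\R^N}j(z)\,dz=\infty .
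\end{equation}
The case $\sigma=2$ contains all others. The associated bilinear form and operator are
\begin{align*}
b_j(u,v)&:=\frac12\int_{\R^N}\int_{\R^N}(u(x)-u(y))(v(x)-v(y))j(x-y)\,dx\,dy,\qquad b_j(u):=b_j(u,u),\\
I_j\phi(x)&:=\int_{\R^N}\Big(\phi(x)-\frac{\phi(x+z)+\phi(x-z)}2\Big)j(z)\,dz,\qquad\phi\in C^\infty_c(\R^N).
\end{align*}
For $\Omega\subset\R^N$ open, $\cD^j(\Omega)$ is the Hilbert space of all $u\in L^2(\R^N)$ with $b_j(u)<\infty$ and $u=0$ a.e.\ outside $\Omega$. We call $u\in\cD^j(\Omega)$ a \emph{weak solution} of $I_ju=\lambda u+f$ in $\Omega$ if
\[
b_j(u,v)=\int_\Omega(\lambda u+f)v\,dx\qquad\text{for all }v\in\cD^j(\Omega),
\]
and an \emph{eigenfunction} if moreover $f=0$ and $u\neq0$. If $\Omega$ is bounded, then $\cD^j(\Omega)$ embeds compactly into $L^2(\Omega)$ and
\[
\Lambda_1(\Omega):=\inf\{b_j(u):u\in\cD^j(\Omega),\ \|u\|_{L^2}=1\}>0,
\]
see \cite[Theorem 1.2 and Proposition 1.7]{JW20}. Hence $L^2(\Omega)$ has an orthonormal basis of eigenfunctions $u_n$, with eigenvalues $\Lambda_1(\Omega)=\lambda_1\leq\lambda_2\leq\dots\to\infty$.

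The symbol of $I_j$ is $\psi(\xi):=\int(1-\cos(\xi\cdot z))j(z)\,dz$. Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put $\chi_\delta:=\chi(\cdot/\delta)$. The \emph{truncated symbol}
\[
\psi_\delta(\zeta):=\int_{\R^N}\big(1-\chi_\delta(z)\cos(\zeta\cdot z)\big)j(z)\,dz,\qquad\zeta\in\C^N,
\]
is an entire function. The condition that governs regularity is
\begin{equation}\label{H}\tag{H}
\lim_{|\xi|\to\infty}\ \inf_{|\eta|\leq A\log|\xi|}|\psi_\delta(\xi+i\eta)|=\infty\qquad\text{for all $A,\delta>0$ with $A\delta<1$},
\end{equation}
where $\xi,\eta\in\R^N$. For $j\in W^{1,1}_{loc}(\R^N\setminus\{0\})$ it depends only on the behavior of $j$ near the origin, see Remark \ref{onedelta}. Our main result is the following.

\begin{thm}\label{main}
Let $j$ satisfy \eqref{levy} with $\sigma=2$.
\begin{enumerate}
\item For every bounded open set $\Omega$, all eigenfunctions belong to $L^\infty(\Omega)\cap C(\Omega)$.
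\end{enumerate}
Assume in addition that $j\in W^{m,1}_{loc}(\R^N\setminus\{0\})$ for some $m\in\N\cup\{\infty\}$.
\begin{enumerate}\setcounter{enumi}{1}
\item If \eqref{H} holds, then for every bounded open set $\Omega$ all eigenfunctions belong to $C^m(\Omega)$.
\item If \eqref{H} fails, then there is a bounded open set $\Omega$, connected if $N\geq2$, such that $\lambda_1$ is simple and $u_1\notin W^{s,1}_{loc}(\Omega)$ for every $s>0$.
\end{enumerate}
\end{thm}

So there is nothing in between: if the first eigenfunction of every bounded open set is locally H\"older continuous of some order, or lies in $H^s_{loc}$ for some $s>0$, then all eigenfunctions are of class $C^m$.

The closest earlier result is due to Feulefack and Jarohs \cite[Theorem 1.1]{FJ}. They prove $u_n\in H^m_{loc}(\Omega)$ if $\sigma<\frac12$, if away from the origin $j$ is locally square integrable and has $2m$ integrable derivatives, and if $|\nabla j(z)|\leq C|z|^{-N-1-\sigma}$ for $0<|z|\le3$. Such kernels satisfy \eqref{H} by Theorem \ref{criteria}(1) below, so under their assumptions we obtain $u_n\in C^{2m}(\Omega)$. The boundedness in Theorem \ref{main}(1) is known from the work of Jarohs, Kassmann and Weth \cite{JKW}. They also prove continuity, for operators which need not be translation invariant, under a doubling or a bounded variation condition on $j$. For radially nonincreasing kernels with $m$ integrable derivatives away from the origin, Grzywny and Kwa\'snicki \cite[Theorem 1.7]{GK18} show that bounded harmonic functions are of class $C^m$. A sufficient condition for hypoellipticity of L\'evy generators is given by Abels and Husseini \cite{AH10}.

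Condition \eqref{H} is modeled on Ehrenpreis' characterization of hypoelliptic convolution operators \cite{E60}, see also H\"ormander \cite{H61}. Our proof of statement (2) combines the contour deformation of that theory with the $\delta$-decomposition of \cite{FJW22,FJ}. That theory does not give statement (3), since it only provides some singular distribution solution, with no control of its sign or exterior values. We prove (3) by removing from a ball a sequence of fine gratings, which are in resonance with complex zeros of $\psi_\delta-\lambda_1$.

Next we give explicit criteria for \eqref{H}. Put
\[
V(r):=\int_{B_1\setminus B_r}|\nabla j(z)|\,dz,\qquad 0<r<1.
\]

\begin{thm}\label{criteria}
Let $j\in W^{1,1}_{loc}(\R^N\setminus\{0\})$ satisfy \eqref{levy}. Each of the following implies \eqref{H}.
\begin{enumerate}
\item $\sigma<2$ and $V(r)\leq\exp(C_0r^{\sigma/2-1})$ for some $C_0>0$ and all small $r$.
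\item $\int_{B_1}|z|^3|\nabla j(z)|\,dz<\infty$.
\item $N=1$ and $V(r)\leq C_0r^{-4}|\log r|^{-3}$ for some $C_0>0$ and all small $r$.
\item $N\geq2$ and $j$ is radial near the origin.
\item $\psi(\xi)\geq|\xi|^\gamma$ for some $\gamma>0$ and all large $|\xi|$.
\end{enumerate}
\end{thm}

Case (5) covers operators of positive order and is in the spirit of \cite{AH10}. The growth conditions (1)--(3) are sharp, as the next theorem shows.

\begin{thm}\label{sharp}
Let $\omega:(0,1)\to[1,\infty)$ be continuous with $\omega(r)\to\infty$ as $r\to0$. In each of the following cases there is a kernel $j\in C^\infty(\R^N\setminus\{0\})$ with bounded support which satisfies \eqref{levy} and the stated bound, but not \eqref{H}.
\begin{enumerate}
\item $\sigma\in(0,2)$, $N\geq1$, and $V(r)\leq\exp(\omega(r)r^{\sigma/2-1})$ for $0<r<1$.
\item $\sigma=2$, $N\geq2$, and $\int_{B_1}\omega(|z|)^{-1}|z|^3|\nabla j(z)|\,dz<\infty$.
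\item $\sigma=2$, $N=1$, and $V(r)\leq\omega(r)r^{-4}|\log r|^{-3}$ for $0<r<1$.
\end{enumerate}
In case (1), moreover, the first eigenfunction of every bounded convex open set $\Omega$ is not H\"older continuous in any ball contained in $\Omega$.
\end{thm}

Thus the gradient bound of \cite{FJ} can be relaxed from a power to an exponential, but it cannot be dropped, even for a ball. The class $C^m$ in Theorem \ref{main}(2) is also optimal in the H\"older scale.

\begin{prop}\label{optimal}
For every $m\in\N$ there are a kernel $j\in C^m(\R^N\setminus\{0\})$ satisfying \eqref{H} and \eqref{levy} for all $\sigma\in(0,2]$, a bounded open set $\Omega$, and a first eigenfunction which does not belong to $C^{m,\alpha}_{loc}(\Omega)$ for any $\alpha\in(0,1)$.
\end{prop}

Finally, we deduce Theorem \ref{main}(2) from a result which includes the Poisson problem.

\begin{thm}\label{poisson}
Let $m\in\N\cup\{\infty\}$ and let $j\in W^{m,1}_{loc}(\R^N\setminus\{0\})$ satisfy \eqref{levy} and \eqref{H}. Let $\Omega$ be bounded and open, $\lambda\in\R$, and $f\in L^\infty(\Omega)\cap C^m(\Omega)$. Then every weak solution $u\in\cD^j(\Omega)$ of $I_ju=\lambda u+f$ in $\Omega$ belongs to $C^m(\Omega)$. If $m<\infty$ and $\Omega'\subset\subset\Omega''\subset\subset\Omega$ are open, then
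\[
\|u\|_{C^m(\overline{\Omega'})}\leq C\Big(\|u\|_{L^2(\Omega)}+\|f\|_{L^\infty(\Omega)}+\|f\|_{C^m(\overline{\Omega''})}\Big)
\]
with $C$ independent of $u$ and $f$.
\end{thm}

\subsection{Examples}
Theorems \ref{main}(2) and \ref{poisson} apply to the following kernels.
\begin{enumerate}
\item Every radially nonincreasing $j\in W^{m,1}_{loc}(\R^N\setminus\{0\})$ with \eqref{levy}, since an integration by parts gives condition (2) of Theorem \ref{criteria}. If $N\geq2$, monotonicity is not needed, by condition (4).
\item The kernels $j(z)=a(z/|z|)|z|^{-N-2s}$, where $N\ge2$, $s\in(0,1)$, and $a\in W^{m,1}(S^{N-1})$ is even, nonnegative and nonzero.
\item The rapidly oscillating kernels of order zero $j(z)=\chi(z)a(z/|z|)|z|^{-N}\sin^2(\exp(|z|^{-\gamma}))$, with $a$ as before and $\gamma\in(0,1)$. Here condition (1) holds with $\sigma=2-2\gamma$.
\end{enumerate}

Section \ref{sec:pre} contains basic facts on the symbol and on nonnegative eigenfunctions. The three statements of Theorem \ref{main} are proved in Sections \ref{sec:bdd}, \ref{sec:reg} and \ref{sec:nec}. Theorem \ref{criteria} is proved in Section \ref{sec:growth}, and Theorem \ref{sharp} and Proposition \ref{optimal} in Section \ref{sec:sharp}. The appendix treats the dependence of $\Lambda_1$ on the set.

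\medskip
\paragraph{\textbf{Notation}} We write $B_r(U):=\{x:\dist(x,U)<r\}$ and $B_r:=B_r(0)$, and $u^\pm:=\max\{\pm u,0\}$. The Fourier transform is $\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$. Points of $\C^N$ are written as $\zeta=\xi+i\eta$, and the dot product on $\C^N$ is bilinear. Integrals and norms without a domain are taken over $\R^N$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Preliminaries}\label{sec:pre}

By Plancherel's theorem, $b_j(u)=(2\pi)^{-N}\int\psi|\hat u|^2\,d\xi$. Hence translations act continuously on $\cD^j(\R^N)$, and $b_j(u,\phi)=\int uI_j\phi\,dx$ for $u\in\cD^j(\R^N)$ and $\phi\in C_c^\infty(\R^N)$. It is elementary that for such $u,\phi$ and $t\geq0$ the functions $\phi u$, $|u|$ and $(u-t)^+$ lie in $\cD^j(\R^N)$, that $b_j(|u|)\le b_j(u)$, and that $b_j(u,(u-t)^+)\geq0$.

For $\delta>0$ we put
\[
j_\delta:=\chi_\delta j,\qquad q_\delta:=j-j_\delta,\qquad c_\delta:=\int q_\delta\,dz,\qquad Q(\delta):=\int_{B_\delta}|z|^2j(z)\,dz .
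\]
Then $c_\delta\to\infty$ as $\delta\to0$. We have
\begin{equation}\label{split}
I_j\phi=I_{j_\delta}\phi+c_\delta\phi-q_\delta*\phi,
\end{equation}
and $\psi_\delta$ is the symbol of $I_{j_\delta}+c_\delta$.

\begin{lemma}\label{symbol}
Let $\zeta=\xi+i\eta$ and $0<r\leq\delta$.
\begin{enumerate}
\item $\psi(\xi)\to\infty$ as $|\xi|\to\infty$.
\item $\re\psi_\delta(\zeta)\geq\frac12\psi(\xi)-Q(\delta)|\eta|^2e^{\delta|\eta|}$.
\item If $j\in W^{1,1}_{loc}(\R^N\setminus\{0\})$ and $\xi\ne0$, then $|\psi_\delta(\zeta)-\psi_r(\zeta)|\leq|\xi|^{-1}e^{\delta|\eta|}\|\nabla(j_\delta-j_r)\|_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi\geq c_\eps-\hat q_\eps$ for every $\eps>0$, so (1) follows from the Riemann--Lebesgue lemma. For (2) we use $\psi(\xi)\leq2\psi_\delta(\xi)$, the identity
\[
\re\psi_\delta(\zeta)=\psi_\delta(\xi)-\int\cos(\xi\cdot z)(\cosh(\eta\cdot z)-1)j_\delta(z)\,dz,
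\]
and $\cosh t-1\leq t^2e^{|t|}$. If $F\in W^{1,1}(\R^N)$ vanishes outside $B_R$, an integration by parts in the direction $\xi/|\xi|$ gives
\begin{equation}\label{parts}
\Big|\int F(z)e^{-i\zeta\cdot z}\,dz\Big|\leq|\xi|^{-1}e^{R|\eta|}\|\nabla F\|_{L^1}.
\end{equation}
Statement (3) is \eqref{parts} for the even function $F=j_\delta-j_r$.
\end{proof}

\begin{rem}\label{onedelta}
Let $j\in W^{1,1}_{loc}(\R^N\setminus\{0\})$ and $A>0$. By Lemma \ref{symbol}(3), the limit in \eqref{H} holds either for all $\delta\in(0,1/A)$ or for none. By \eqref{parts}, the choice of $\chi$ is irrelevant as well.
\end{rem}

\begin{lemma}\label{measure}
Let $\Omega$ be bounded and open, and let $u\geq0$ be an eigenfunction with eigenvalue $\lambda$.
\begin{enumerate}
\item There is a nonnegative Radon measure $\mu$ on $\R^N$ with
\[
\int\phi\,d\mu=\int u(\lambda\phi-I_j\phi)\,dx\qquad\text{for all }\phi\in C_c^\infty(\R^N).
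\]
It satisfies $\mu(\Omega)=0$ and $\mu\geq1_{\{u=0\}}(j*u)\,dx$.
\item In each component of $\Omega$, either $u>0$ a.e.\ or $u=0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\leq\phi\in C_c^\infty(\R^N)$, $t>0$ and $g:=\phi-u/t$. Testing the equation with $\phi-g^+=\min\{\phi,u/t\}\in\cD^j(\Omega)$ gives $b_j(u,\phi)\leq\lambda\int u\phi\,dx+b_j(u,g^+)$. Since $u=t(\phi-g^++g^-)$,
\begin{align*}
b_j(u,g^+)&=t\big(b_j(\phi,g^+)-b_j(g^+)\big)+t\,b_j(g^-,g^+)\\
&\leq\frac t4b_j(\phi)-\iint g^+(x)(u-t\phi)^+(y)j(x-y)\,dy\,dx .
\end{align*}
We use $g^+\geq\phi1_{\{u=0\}}$ and let $t\to0$. By monotone convergence,
\[
\lambda\int u\phi\,dx-b_j(u,\phi)\geq\int_{\{u=0\}}\phi\,(j*u)\,dx .
\]
The left-hand side is thus a nonnegative distribution, and it vanishes in $\Omega$. This proves (1).

Let $P:=\{u>0\}$. By (1), $\int_{\Omega\setminus P}\int_Pj(x-y)\,dy\,dx=0$. By Fubini's theorem there is a set $Z=-Z$ of full measure in $\{j>0\}$ such that $1_P(\cdot+z)=1_P$ a.e.\ in $\Omega\cap(\Omega-z)$ for all $z\in Z$. If $B_{3r}(x_0)\subset\Omega$, it follows that $1_P(\cdot+h)=1_P$ a.e.\ in $B_r(x_0)$ for all $h\in(Z\cap B_r)-(Z\cap B_r)$. Since $|Z\cap B_r|>0$ by \eqref{levy}, this difference set is a neighborhood of $0$ by Steinhaus' theorem. So $1_P$ is a.e.\ constant in $B_r(x_0)$, and (2) follows.
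\end{proof}

\begin{rem}\label{simple}
If $v$ is a first eigenfunction, then so is $|v|$, and hence $v^\pm$ lie in the first eigenspace. Suppose there is a component of $\Omega$ in which no nonnegative first eigenfunction vanishes identically; for instance, $\Omega$ is connected. By Lemma \ref{measure}(2), every first eigenfunction then has one sign and is nonzero a.e.\ in this component. No two of them are orthogonal, so $\lambda_1$ is simple.
\end{rem}

\section{On boundedness and continuity}\label{sec:bdd}

The bound in the next proposition is contained in \cite{JKW}. We include its short proof, since the same decomposition gives continuity.

\begin{prop}\label{bounded}
Let $\Omega$ be bounded and open, $\lambda\in\R$, $f\in L^\infty(\Omega)$, and let $u\in\cD^j(\Omega)$ be a weak solution of $I_ju=\lambda u+f$ in $\Omega$. Then
$\|u\|_{L^\infty}\leq C(j,\lambda)\|u\|_{L^2}+\|f\|_{L^\infty(\Omega)}$. If $f\in C(\Omega)$, then $u\in C(\Omega)$.
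\end{prop}

\begin{proof}
Let $q:=\min\{j,n\}\in L^1\cap L^\infty$ and $k:=j-q$, with $n$ so large that $a:=\|q\|_{L^1}-\lambda\geq1$. With $F:=q*u+f$ the equation reads
\begin{equation}\label{decomp}
b_k(u,v)=\int_\Omega(F-au)v\,dx\qquad\text{for all }v\in\cD^j(\Omega).
\end{equation}
For $v=(u-\|F\|_{L^\infty(\Omega)})^+$ we get $0\leq-\int v^2\,dx$. Hence $u\leq\|q\|_{L^2}\|u\|_{L^2}+\|f\|_{L^\infty(\Omega)}$, and the same holds for $-u$.

Now let $f$, and thus $F$, be continuous in $\Omega$. Let $U\subset\subset\Omega$ be open and $\theta\in C^\infty_c(U)$ with $0\leq\theta\leq1$. Then $\|I_k\theta\|_{L^\infty}\leq C_\theta$, independently of $n$. Put $M:=2\|u\|_{L^\infty}$ and $t:=(1+MC_\theta)/a$. If $|h|$ is small, then $|F(\cdot+h)-F|\leq1$ in $U$. Let $w:=u(\cdot+h)-u$ and $v:=(w+M\theta-M-t)^+\in\cD^j(U)$. Using \eqref{decomp} for $v$ and for $v(\cdot-h)$, we find
\[
0\leq b_k(w+M\theta,v)\leq a\int(t-w)v\,dx\leq-a\int v^2\,dx .
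\]
So $w\leq t$ a.e.\ in $\{\theta=1\}$, and likewise $-w\le t$. Since $t\to0$ as $n\to\infty$, we conclude that $u(\cdot+h)\to u$ in $L^\infty_{loc}(\Omega)$ as $h\to0$. Hence the mollifications of $u$ converge locally uniformly in $\Omega$.
\end{proof}

\section{On differentiability of solutions}\label{sec:reg}

The following lemma is a finite order form of the classical argument from \cite{E60,H61}.

\begin{lemma}\label{green}
Let $\lambda<c_\delta$ and $p:=\psi_\delta-\lambda$. Assume that $|p(\xi+i\eta)|\geq1$ whenever $|\xi|\geq R$ and $|\eta|\leq A\log|\xi|$. Then there is a finite measure $G$ with $\hat G=1/p$ on $\R^N$, and for every $l\in\N$ it is of class $C^l$ in $\{|x|>(l+N)/A\}$.
\end{lemma}

\begin{proof}
On $\R^N$ we have $p\geq c_\delta-\lambda>0$, and $e^{-tp}$ is positive definite for $t>0$ by the L\'evy--Khintchine formula. So $1/p=\int_0^\infty e^{-tp}\,dt$ is continuous and positive definite, and Bochner's theorem provides $G$.

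We may assume $R\geq\max\{1,A\}$. Then $h(\xi):=A\log^+(|\xi|/R)$ is $1$-Lipschitz and $h(\xi)\leq|\xi|/2$. As $\eps\to0$, the functions $G_\eps$ with $\hat G_\eps=e^{-\eps|\xi|^2}/p$ converge to $G$ as distributions. Let $e$ be a unit vector. The function $1/p$ is bounded on $\{\xi+ite:0\leq t\leq h(\xi)\}$. Cauchy's theorem on each line parallel to $e$ therefore gives
\[
G_\eps(x)=(2\pi)^{-N}\int\frac{\exp(ix\cdot\zeta-\eps\,\zeta\cdot\zeta)}{p(\zeta)}\,(1+i\partial_eh(\xi))\,d\xi,\qquad\zeta=\xi+ih(\xi)e .
\]
Here $\re(\zeta\cdot\zeta)\geq0$. If $x\cdot e\geq d>(l+N)/A$, the $x$-derivatives of the integrand up to order $l$ are bounded by the integrable function $C(1+|\xi|)^{l-Ad}$, uniformly in $\eps$. By dominated convergence, $G$ is of class $C^l$ in $\{x\cdot e>d\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
We may assume $m<\infty$. Choose $d>0$ and $\theta\in C_c^\infty(\Omega'')$ with $\theta=1$ in $B_{2d}(\Omega')$. Let $A>2(m+2+N)/d$, and choose $\delta<1/A$ with $c_\delta>\lambda$. By \eqref{H}, Lemma \ref{green} applies, and it gives $(1-\chi_d)G\in C^{m+2}(\R^N)$.

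Consider the distribution $F:=(I_{j_\delta}+c_\delta-\lambda)u$. It is supported in $\overline{B_\delta(\Omega)}$ and $\hat F=p\hat u$. Hence $u=G*F$, and $\|F\|_{H^{-2}}\leq C\|u\|_{L^2}$ because $|p(\xi)|\le C(1+|\xi|^2)$. By \eqref{split} and the equation,
\[
F=f+q_\delta*u\qquad\text{in }\Omega .
\]
The function $u$ has compact support and is bounded by Proposition \ref{bounded}, and $q_\delta\in W^{m,1}_{loc}(\R^N)$. Thus $q_\delta*u\in C^m(\R^N)$, and $\theta F\in C^m_c(\R^N)$ with norm at most $C(\|u\|_{L^\infty}+\|f\|_{C^m(\overline{\Omega''})})$. Since $(\chi_dG)*((1-\theta)F)$ vanishes in $B_d(\Omega')$, we have
\[
u=G*(\theta F)+\big((1-\chi_d)G\big)*\big((1-\theta)F\big)\qquad\text{in }B_d(\Omega').
\]
The first term is the convolution of a finite measure with a $C^m_c$ function. The second is the convolution of a $C^{m+2}$ function with a compactly supported element of $H^{-2}$. Both are of class $C^m$, and the estimate follows from the above bounds and Proposition \ref{bounded}.
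\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Take $f=0$ in Proposition \ref{bounded} and Theorem \ref{poisson}.
\end{proof}

\section{On the necessity of the symbol condition}\label{sec:nec}

In this section $j\in W^{1,1}_{loc}(\R^N\setminus\{0\})$ and \eqref{H} fails.

\begin{lemma}\label{zeros}
There are $\lambda\in\{1,2\}$, numbers $A,\delta>0$ with $A\delta\leq\frac12$, a unit vector $e$, and a sequence of points $\zeta=\xi+i\eta$ along which
\[
\psi_\delta(\zeta)=\lambda,\qquad|\eta|\leq A\log|\xi|,\qquad|\xi|\to\infty,\qquad|\eta|\to\infty,\qquad\eta/|\eta|\to e .
\]
\end{lemma}

\begin{proof}
Suppose \eqref{H} fails for the parameter $A_0$, and put $A:=3A_0$ and $\delta:=1/(2A)$. By Remark \ref{onedelta}, $\psi_\delta$ is bounded along a sequence $\xi_n+i\eta_n$ with $|\xi_n|\to\infty$ and $|\eta_n|\leq A_0\log|\xi_n|$. Consider the holomorphic functions $f_n(w):=\psi_\delta(\xi_n+w\eta_n)$ on the disc $|w|<2$. Then $f_n(i)$ is bounded, while $f_n(0)\to\infty$ by Lemma \ref{symbol}. So no subsequence converges locally uniformly to a holomorphic function or to $\infty$. By Montel's theorem, only finitely many $f_n$ omit both values $1$ and $2$. Hence for some $\lambda\in\{1,2\}$ and infinitely many $n$ we have $f_n(w_n)=\lambda$ with $|w_n|<2$. For large $n$, the points $\xi_n+w_n\eta_n$ have the first three properties. The fourth follows from Lemma \ref{symbol}(1) and (2), and the fifth holds along a subsequence.
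\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\lambda,A,\delta,e$ be as in Lemma \ref{zeros}.

\emph{Step 1: The set $\Omega$.} Since $\Lambda_1(B_a)\geq\int_{\R^N\setminus B_{2a}}j\,dz$, we can fix $a\in(0,1)$ with $\Lambda_1(B_a)>\lambda$. For $0<\rho\leq\delta$ put $M(\rho):=1+\|j_\delta-j_\rho\|_{W^{1,1}}$. Let $\rho_1:=\min\{\delta,a/7\}$. Given $\rho_k$, we choose a point $\zeta_k=\xi_k+i\eta_k$ of the sequence in Lemma \ref{zeros} such that
\begin{equation}\label{choice}
\Big|\frac{\eta_k}{|\eta_k|}-e\Big|\leq\frac{\rho_k}2,\qquad\frac{M(\rho_k)}{\rho_k^{N+3}}\leq\log|\xi_k|,\qquad\frac{1+|\eta_k|}{\rho_k^{N+3}}\exp\Big(-\frac{\rho_k|\eta_k|}2\Big)\leq\frac1k,
\end{equation}
and we put $\rho_{k+1}:=\min\{\rho_k/7,\,1/(3|\xi_k|)\}$. Define
\[
S_k:=\big\{x\in\overline{B_{\rho_k}(-2\rho_ke)}:\cos(\xi_k\cdot x)\geq\tfrac12\big\},\qquad K:=\{0\}\cup\bigcup_{k\in\N}S_k .
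\]
On $S_k$ we have $|x|\leq3\rho_k$ and $-3\rho_k\leq x\cdot e\leq-\rho_k$. So $K$ is a compact subset of $B_{a/2}\cap\{x\cdot e\leq-|x|/3\}$. Since $\rho_k|\xi_k|\to\infty$, we have $|S_k|\geq c\rho_k^N$ for large $k$.

For $t\geq a$ let $U_t:=B_t((t-a)e)\supset B_a$. As $\Lambda_1(U_a\setminus K)\geq\Lambda_1(B_a)>\lambda$, Lemma \ref{tune} yields $t>a$ such that
\[
\Omega:=U_t\setminus K\qquad\text{satisfies}\qquad\Lambda_1(\Omega)=\lambda .
\]
If $N\geq2$, then $\Omega$ is connected. Indeed, the closed balls above are pairwise disjoint, and from a point of $\Omega$ in the $k$-th ball one can leave this ball along a segment in $\Omega$ orthogonal to $\xi_k$. Let $\Omega_+$ be the component of $\Omega$ containing $U_t\cap\{x\cdot e>0\}$. In every dimension, $\Omega\setminus\Omega_+\subset B_a$. Since $\Lambda_1(B_a)>\lambda$, no first eigenfunction vanishes identically in $\Omega_+$. By Remark \ref{simple}, $\lambda$ is simple, and it has an eigenfunction $u\geq0$ which is positive a.e.\ in $\Omega_+$.

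Let $\mu$ be the measure from Lemma \ref{measure}. The function $\min\{j,1\}*u$ is continuous. It is positive at $0$, because $j$ is even, $\int_{B_a}j\,dz=\infty$, and $u>0$ a.e.\ in one half of $B_a$. Lemma \ref{measure}(1) thus gives
\begin{equation}\label{mass}
\mu(S_k)\geq c\rho_k^N\qquad\text{for large }k.
\end{equation}

\emph{Step 2: The test function.} Suppose that $u\in W^{s,1}_{loc}(\Omega)$ for some $s>0$. We may assume $s\leq\frac12$. Fix $R\in(0,a/2)$ with $4AR<s$. The set
\[
O:=\{x:R/4\leq|x|\leq2R,\ x\cdot e\geq-|x|/4\}
\]
is a compact subset of $\Omega$. Choose $\beta\in C^\infty_c(\Omega)$ with $0\le\beta\le1$ and $\beta=1$ on $O$. Then $\beta u\in W^{s,1}(\R^N)$, and therefore
\begin{equation}\label{nik}
\|(\beta u)(\cdot+h)-\beta u\|_{L^1}\leq C|h|^s\qquad\text{for }h\in\R^N.
\end{equation}
From now on $k$ is large, so that in particular $\rho_k\le R/80$. Constants do not depend on $k$, and we write $\rho,\zeta,\xi,\eta$ for $\rho_k,\zeta_k,\xi_k,\eta_k$. Fix a smooth function $\tau:\R\to[0,1]$ with $\tau=0$ on $(-\infty,-7]$ and $\tau=1$ on $[-6,\infty)$, and put
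\[
\theta(x):=\chi_R(x)\,\tau(x\cdot e/\rho),\qquad E(x):=\exp(-i\zeta\cdot x),\qquad\phi:=\theta E .
\]
In $B_R$ the measure $\mu$ is concentrated on $K$. We have $\theta=0$ on $S_l$ for $l<k$. On the rest of $K$ we have $\theta=1$ and $\cos(\xi\cdot x)\geq\frac12$. The last inequality holds on $S_k$ by definition, and at the remaining points because $|\xi\cdot x|\leq3\rho_{k+1}|\xi|\le1$ there. Since $\re E(x)=\exp(\eta\cdot x)\cos(\xi\cdot x)$, \eqref{mass} implies
\begin{equation}\label{lower}
\re\int\phi\,d\mu\geq c\rho^N\exp(-3\rho|\eta|).
\end{equation}

\emph{Step 3: The commutator.} A direct computation gives $(I_{j_\rho}+c_\rho)\phi=\psi_\rho(\zeta)\phi+gE$, where
\[
g(x):=\int\Big[\Big(\theta(x)-\frac{\theta(x+z)+\theta(x-z)}2\Big)\cos(\zeta\cdot z)+i\,\frac{\theta(x+z)-\theta(x-z)}2\sin(\zeta\cdot z)\Big]j_\rho(z)\,dz .
\]
By Lemma \ref{symbol}(3), $A\delta\le\frac12$ and \eqref{choice},
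\begin{equation}\label{almost}
|\psi_\rho(\zeta)-\lambda|\leq M(\rho)|\xi|^{-1/2}\leq1 .
\end{equation}
Lemma \ref{symbol}(2), with $\rho$ in place of $\delta$, then shows $\psi(\xi)\leq C(1+|\eta|)^2\exp(\rho|\eta|)$. We have $|\sin(\zeta\cdot z)|^2=\sin^2(\xi\cdot z)+\sinh^2(\eta\cdot z)$ and $\sin^2\le 2(1-\cos)$. So the Cauchy--Schwarz inequality gives
\[
\int|z||\sin(\zeta\cdot z)|j_\rho\,dz\leq Q(1)^{1/2}\Big(2\psi(\xi)+Q(1)|\eta|^2\exp(2\rho|\eta|)\Big)^{1/2}\leq C(1+|\eta|)\exp(\rho|\eta|).
\]
Together with $\|\theta\|_{C^3}\leq C\rho^{-3}$ and $|\cos(\zeta\cdot z)|\leq\exp(\rho|\eta|)$ on $B_\rho$, this yields
\begin{equation}\label{gbound}
\|g\|_{C^1}\leq C\rho^{-3}(1+|\eta|)\exp(\rho|\eta|).
\end{equation}
If $g(x)\neq0$, then $\theta$ is not constant in $B_\rho(x)$, and so $|x|\leq2R<1$. If in addition $x\cdot e>-5\rho$, then $\theta=\chi_R$ in $B_\rho(x)$. This forces $|x|\geq R/4$, and hence $x\in O$. With the first inequality in \eqref{choice} we conclude that
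\begin{equation}\label{behind}
\eta\cdot x\leq-\tfrac92\rho|\eta|\qquad\text{whenever }(1-\beta(x))g(x)\neq0 .
\end{equation}

\emph{Step 4: Conclusion.} By Lemma \ref{measure}(1) and \eqref{split},
\begin{align*}
\int\phi\,d\mu&=(\lambda-\psi_\rho(\zeta))\int u\phi\,dx+\int(q_\rho*u)\theta E\,dx-\int\beta ugE\,dx-\int(1-\beta)ugE\,dx\\
&=:T_1+T_2-T_3-T_4 .
\end{align*}
Since $q_\rho=q_\delta+(j_\delta-j_\rho)$ and $u$ is integrable with compact support, $\|q_\rho*u\|_{W^{1,1}(B_1)}\leq CM(\rho)$. So \eqref{almost} and \eqref{parts} give
\[
|T_1|+|T_2|\leq CM(\rho)\rho^{-1}|\xi|^{-1/2}\exp(R|\eta|).
\]
Next, $T_3=\hat F(\xi)$ with $F(x):=(\beta u)(x)g(x)\exp(\eta\cdot x)$. For $h=\pi\xi/|\xi|^2$ we have $2|\hat F(\xi)|\leq\|F(\cdot+h)-F\|_{L^1}$. Hence, by \eqref{nik} and \eqref{gbound},
\[
|T_3|\leq C\rho^{-3}(1+|\eta|)^2|\xi|^{-s}\exp(3R|\eta|).
\]
Finally, by \eqref{gbound} and \eqref{behind},
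\[
|T_4|\leq C\rho^{-3}(1+|\eta|)\exp(-\tfrac72\rho|\eta|).
\]
We insert these bounds into \eqref{lower} and multiply by $\rho^{-N}\exp(3\rho|\eta|)$. Using $3\rho\le R$, $|\eta|\leq A\log|\xi|$ and \eqref{choice}, we arrive at
\[
c\leq C(\log|\xi_k|)^3|\xi_k|^{4AR-s}+\frac Ck .
\]
The right-hand side tends to $0$ as $k\to\infty$. This contradiction completes the proof.
\end{proof}

\section{On growth conditions for the kernel}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{criteria}]
Fix $A>0$. By Remark \ref{onedelta} we may take $\delta\leq\min\{1,1/(8A)\}$ as small as we wish. Let $L:=\log|\xi|$ and $|\eta|\leq AL$, so that $e^{\delta|\eta|}\leq|\xi|^{1/8}$. We show that $\re\psi_\delta(\zeta)\to\infty$ as $|\xi|\to\infty$, uniformly in $\eta$.

For $r\leq\delta$, \eqref{levy} implies $\|\nabla(j_\delta-j_r)\|_{L^1}\leq V(r/2)+Cr^{-3}$. If also $rAL\leq1$, then Lemma \ref{symbol}(2) for $\psi_r$ and Lemma \ref{symbol}(3) give
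\begin{equation}\label{basic}
\re\psi_\delta(\zeta)\geq\tfrac12\psi(\xi)-3A^2L^2Q(r)-|\xi|^{-7/8}\big(V(r/2)+Cr^{-3}\big).
\end{equation}

\emph{Case (1).} Define $r$ by $C_0(r/2)^{\sigma/2-1}=L/2$. Then $rL\to0$, $V(r/2)\leq|\xi|^{1/2}$, and $r^{-3}$ is a multiple of a power of $L$. Moreover, $L^2Q(r)\leq C\int_{B_r}|z|^\sigma j\,dz\to0$. The claim follows from \eqref{basic} and Lemma \ref{symbol}(1).

\emph{Cases (2) and (3).} Take $r:=|\xi|^{-1/5}$. In both cases $V(r/2)\leq Cr^{-4}$, so the last term in \eqref{basic} tends to $0$. It suffices to prove
\begin{equation}\label{goal}
3A^2L^2Q(r)\leq\tfrac14\psi(\xi)+C\qquad\text{for large }|\xi|.
\end{equation}
For $i\in\Z$ with $s_i:=2^i/|\xi|\leq r$ put
\[
R_i:=B_{2s_i}\setminus B_{s_i},\qquad\Psi_i:=\int_{B_{4s_i}\setminus B_{s_i/2}}(1-\cos(\xi\cdot z))j(z)\,dz .
\]
Then $\sum_i\Psi_i\leq3\psi(\xi)$. Let $0<\eps_i\leq\frac14\min\{1,2^i\}$ and $Z_i:=\{z:\dist(\xi\cdot z,2\pi\Z)<\eps_i\}$. Outside $Z_i$ we have $1-\cos(\xi\cdot z)\geq\eps_i^2/3$. The translation by $h=2\eps_i\xi/|\xi|^2$ maps $Z_i$ into its complement. Since $|h|\leq s_i/2$, we also have $\int_{R_i}|j(z+h)-j(z)|\,dz\le|h|V(s_i/2)$. Treating $R_i\setminus Z_i$ and $R_i\cap Z_i$ separately, we obtain
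\begin{equation}\label{shell}
\int_{R_i}|z|^2j\,dz\leq4s_i^2\Big(\frac{6\Psi_i}{\eps_i^2}+\frac{2\eps_i}{|\xi|}V(s_i/2)\Big).
\end{equation}
In case (2) we take $\eps_i:=L^{-2}\min\{1,2^i\}$. Then $s_i/\eps_i\leq L^2r$ and $\eps_i/|\xi|\leq L^{-2}s_i$. Summing \eqref{shell} gives
\[
L^2Q(r)\leq CL^6r^2\psi(\xi)+C\sum_is_i^3V(s_i/2)\leq CL^6r^2\psi(\xi)+C\int_{B_1}|z|^3|\nabla j|\,dz,
\]
which implies \eqref{goal}.

In case (3) we have $Q(1/|\xi|)\leq3\psi(\xi)/|\xi|^2$, because $N=1$. For $i\geq0$ and a fixed $\kappa\geq1$ we take $\eps_i:=\kappa L2^{i/8}s_i$. This is admissible for large $|\xi|$, since $\eps_i\leq\kappa L|\xi|^{-1/10}$. As $V(s_i/2)\leq Cs_i^{-4}L^{-3}$, \eqref{shell} gives
\[
L^2Q(r)\leq\frac{3L^2}{|\xi|^2}\psi(\xi)+C\sum_{i\geq0}\big(\kappa^{-2}\Psi_i+\kappa2^{-7i/8}\big)
\]
with $C$ independent of $\kappa$. Choosing $\kappa$ large yields \eqref{goal}.

\emph{Case (4).} Let $j$ be radial in $B_\delta$, and let $\Phi(\zeta)$ be the mean of $\cos(\zeta\cdot\vartheta)$ over $\vartheta\in S^{N-1}$. Then $\re\psi_\delta(\zeta)\geq\int(1-\re\Phi(|z|\zeta))j_\delta(z)\,dz$. Since $\int j_\delta\,dz=\infty$, it suffices to show that
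\begin{equation}\label{sphere}
1-\re\Phi(s\zeta)\geq c\min\{1,s^2|\xi|^2\}\qquad\text{for $0<s\leq\delta$ and large $|\xi|$.}
\end{equation}
Since $N\geq2$, van der Corput's lemma in the polar angle gives
\[
\Big|\int_{S^{N-1}}e^{iy\cdot\vartheta}w(\vartheta)\,d\vartheta\Big|\leq C|y|^{-1/2}\|w\|_{C^1(S^{N-1})}\qquad\text{for }y\in\R^N\setminus\{0\}.
\]
In particular $\Phi(y)\to0$ as $|y|\to\infty$. Also $\Phi(y)<1$ for $y\ne0$, so a Taylor expansion at $0$ shows $1-\Phi(y)\geq c\min\{1,|y|^2\}$ on $\R^N$. If $s\leq L^{-2}$, then
\[
|\re\Phi(s\zeta)-\Phi(s\xi)|\leq\cosh(s|\eta|)-1\leq s^2|\eta|^2=o(1)\min\{1,s^2|\xi|^2\}.
\]
If $L^{-2}<s\leq\delta$, the choice $w(\vartheta)=e^{-s\eta\cdot\vartheta}$ gives $|\Phi(s\zeta)|\leq CL^2|\xi|^{-3/8}\to0$. This proves \eqref{sphere}.

\emph{Case (5).} Take $\delta<\gamma/A$ and apply Lemma \ref{symbol}(2).
\end{proof}

\section{On sharpness}\label{sec:sharp}

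Let $\nu:=\chi/\|\chi\|_{L^1}$ and $\nu_\eps:=\eps^{-N}\nu(\cdot/\eps)$, and let $e_1,\dots,e_N$ be the standard basis of $\R^N$.

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: The kernel.} We take
\[
j:=\sum_{k\in\N}J_k,\qquad J_k(z):=\frac{a_k}2\big(\nu_{\eps_k}(z-r_ke_1)+\nu_{\eps_k}(z+r_ke_1)\big).
\]
The parameters are chosen inductively, together with frequencies $t_k$, starting from $r_0=\frac14$ and $t_0=3$. In step $k$ put $P_k:=\sum_{l<k}J_l$ and $M_k:=1+\|P_k\|_{L^1}$, and choose
\[
D_k\geq t_{k-1}+\|\nabla P_k\|_{L^1}\qquad\text{with}\qquad2M_kD_k^{-2}\leq2^{-k}t_{k-1}^{-4k}.
\]
For a small $r_k\leq r_{k-1}/4$, to be fixed below, we define $t_k$, an exponent $n_k$ and a vector $e_*$ as follows.
\begin{itemize}
\item In case (1), $t_k$ is the least integer multiple of $2\pi/r_k$ with $t_k\geq\exp(D_kr_k^{\sigma/2-1})$, and $n_k:=2k$, $e_*:=e_1$.
\item In case (2), $t_k:=\exp(D_k)$, $n_k:=1$, $e_*:=e_2$.
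\item In case (3), $t_k:=2\pi/r_k$, $n_k:=1$, $e_*:=e_1$.
\end{itemize}
In all cases we put
\[
y_k:=\log t_k,\qquad a_k:=\frac{2M_k}{(r_ky_k)^2},\qquad\eps_k:=a_k^{-1/2}t_k^{-n_k}.
\]
If $r_k$ is small, then $y_k\geq D_kr_k^{\sigma/2-1}\geq D_k$ and $r_ky_k\leq1/k$. It follows that
\begin{equation}\label{param}
a_k\geq2M_k,\qquad a_kr_k^2\le a_kr_k^\sigma\leq2^{-k}t_{k-1}^{-4k},\qquad\eps_k\leq\frac{r_ky_k}{t_k}\leq\frac{r_k}2,\qquad\|\nabla P_k\|_{L^1}\leq y_k .
\end{equation}
In particular, $J_k$ is supported in $\{r_k/2\leq|z|\leq3r_k/2\}$. Moreover, $\|\nabla J_k\|_{L^1}\leq Ca_k^{3/2}t_k^{n_k}$. In the three cases this is bounded by
\[
\exp(C_kr_k^{\sigma/2-1}),\qquad C_kr_k^{-3},\qquad C_kr_k^{-4}|\log r_k|^{-3},
\]
respectively, with $C_k$ independent of $r_k$. Since $\omega(r)\to\infty$, we can fix $r_k$ so small that $J_k$ satisfies the bound in (1) or (3) with an extra factor $2^{-k}$, or contributes at most $2^{-k}$ to the integral in (2). Then $j$ satisfies the stated bound and is smooth away from $0$. It satisfies \eqref{levy} by \eqref{param}. Note also that $M_k$ and $t_k$ increase to $\infty$ and that
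\begin{equation}\label{tail}
\sum_{l>k}a_lr_l^2\leq t_k^{-4k}.
\end{equation}

\emph{Step 2: Failure of \eqref{H}.} Since $\supp j\subset B_{1/8}$, we have $\psi_{1/4}(\zeta)=\int(1-\cos(\zeta\cdot z))j\,dz$. Let $\zeta:=t_ke_*+wy_ke_1$ with $w\in\C$, $|w|\leq2$. Then $\cos(r_k\zeta_1)=\cos(r_ky_kw)$ and $\hat\nu(\eps_k\zeta)=1+O(\eps_k^2t_k^2)=1+O(1/a_k)$. Using \eqref{parts}, \eqref{param} and \eqref{tail}, we find, uniformly in $w$,
\begin{align*}
\int(1-\cos(\zeta\cdot z))P_k\,dz&=M_k-1+O(y_kt_k^{-3/4}),\\
\int(1-\cos(\zeta\cdot z))J_k\,dz&=a_k\big(1-\cos(r_ky_kw)\hat\nu(\eps_k\zeta)\big)=M_kw^2+O(k^{-2}M_k)+O(1),\\
\sum_{l>k}\int|1-\cos(\zeta\cdot z)|J_l\,dz&\leq Ct_k^2\sum_{l>k}a_lr_l^2\leq C .
\end{align*}
So $M_k^{-1}\psi_{1/4}(t_ke_*+wy_ke_1)\to1+w^2$ uniformly for $|w|\leq2$. By Hurwitz' theorem these functions have zeros $w_k\to i$. For large $k$, the corresponding zeros of $\psi_{1/4}$ satisfy $|\xi|\geq t_k/2$ and $|\eta|\leq2\log|\xi|$. Hence \eqref{H} fails for $A=2$ and $\delta=\frac14$.

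\emph{Step 3: Convex sets.} Consider case (1), and let $\Omega$ be bounded, open and convex. By Remark \ref{simple} and Proposition \ref{bounded}, the first eigenvalue $\lambda$ is simple and has a bounded eigenfunction $u$ which is positive a.e.\ in $\Omega$. Suppose that $u$ is H\"older continuous with exponent $\alpha\in(0,1)$ in a ball $B_d(x_*)\subset\Omega$. Let $T>0$ be such that $x_0:=x_*-Te_1\in\partial\Omega$, and put $\ell:=T/d$. For large $k$ write
\[
r:=r_k,\qquad y:=y_k,\qquad\kappa:=ry\le1,\qquad s:=t_k^{-k},\qquad v:=u*\nu_s .
\]
Since $t_k\geq1/r$, we have $2\ell s\leq r$. By convexity,
\[
B_s(x_0+\tau e_1)\subset\Omega\quad\text{for }\ell s\leq\tau\leq T,\qquad B_s(x_0-\ell se_1)\cap\Omega=\emptyset .
\]
If $B_s(x)\subset\Omega$, then $I_jv(x)=\lambda v(x)$. We have $\|D^2v\|_{L^\infty}\leq Cs^{-2}$, $a_k\eps_k^2=s^4$ and $\sum_{l>k}a_lr_l^2\leq s^4$. At such points the equation therefore becomes
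\begin{equation}\label{lattice}
\frac{a_k}2\big(2v(x)-v(x+re_1)-v(x-re_1)\big)+(M_k-1-\lambda)v(x)=P_k*v(x)+O(s^2).
\end{equation}
Let $n_*:=\lfloor T/r\rfloor$, and for $0\leq n\leq n_*$ put
\[
W_n:=v\big(x_0+(nr+\ell s)e_1\big)-v\big(x_0+(nr-\ell s)e_1\big).
\]
Fix $l$ with $r_l<T$. At $x=x_0+\ell se_1$ we have $v(x)=W_0$, and $P_k*v(x)\geq J_l*v(x)\to J_l*u(x_0)>0$ as $k\to\infty$. Since $v\geq0$ and $M_k\le a_k\le r^{-2}$, \eqref{lattice} gives
\begin{equation}\label{jump}
W_0\geq c/a_k\geq ct_k^{-2}.
\end{equation}
On the other hand, $P_k*v$ is Lipschitz with constant $Cy$ by \eqref{param}, and $2M_k/a_k=\kappa^2$. Taking differences in \eqref{lattice}, we obtain
\[
|W_{n+1}-2W_n+W_{n-1}|\leq\kappa^2(|W_n|+C_1ys)\qquad\text{for }1\leq n\leq n_*-1,
\]
with $C_1$ independent of $k$ and $n$. For $X_n:=|W_n|+C_1ys+\kappa^{-1}|W_{n+1}-W_n|$ this implies $X_{n-1}\leq(1+2\kappa)X_n$. The H\"older continuity near $x_*$ gives $X_{n_*-1}\leq C(\kappa^{-1}s^\alpha+ys)\leq Ct_ks^\alpha$. Therefore
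\[
W_0\leq X_0\leq e^{2Ty}X_{n_*-1}\leq Ct_k^{2T+1-k\alpha},
\]
which contradicts \eqref{jump} for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Let $\rho_k:=2^{-k}$ and $p_k:=(5+20\rho_k)e_1$, so that the balls $B_{6\rho_k}(p_k)$ are pairwise disjoint. Let $t_1:=3$ and $t_{k+1}:=e^{t_k}$, and put
\[
g_k(z):=\frac{\chi_{4\rho_k}(z-p_k)}{t_k^m\log t_k}\Big(1+\cos\big(t_kz_1-\tfrac{m\pi}2\big)\Big),\qquad q(z):=\sum_{k\in\N}\big(g_k(z)+g_k(-z)\big).
\]
As $t_k\geq1/\rho_k$, we have $\|g_k\|_{C^m}\leq C/\log t_k$ and $\|g_k\|_{C^{m+1}}\leq Ct_k$. So $q\in C^m_c(\R^N)$. Let $J(z):=\chi(z)|z|^{-N}$ and $j(z):=J(z)+e^{-|z|^2}+q(z)$. This kernel satisfies \eqref{levy} for all $\sigma$. It satisfies \eqref{H} by Theorem \ref{criteria}(2). Let
\[
E_k:=\{x\in B_{\rho_k}(p_k):\cos(t_kx_1)>\tfrac12\},\qquad\Omega:=B_2\cup\bigcup_{k\in\N}E_k,
\]
and let $u\geq0$ be a first eigenfunction, with eigenvalue $\lambda$.

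Take a smooth $2\pi$-periodic function $\tau\geq0$, $\tau\not\equiv0$, supported in $\{\cos>\frac12\}$, and put $\phi_k(x):=\chi_{\rho_k}(x-p_k)\tau(t_kx_1)$. Then $\phi_k\in C_c^\infty(E_k)$ and $\|I_j\phi_k\|_{L^\infty}\leq C\log t_k$. For large $k$ we have $I_j\phi_k=-j*\phi_k\leq-c\rho_k^N$ in $\Omega\setminus E_k$. From $\int uI_j\phi_k\,dx=\lambda\int u\phi_k\,dx\geq0$ we thus get
\[
\int_{E_k}u\,dx\geq\frac{c\rho_k^N}{\log t_k}\geq c(\log t_k)^{-N-1}\qquad\text{for large }k.
\]
In $B_1$ we have $H:=(-\partial_1)^m(q*u)=\sum_lH_l$, where $H_l(x):=\int(\partial_1^mg_l)(y-x)u(y)\,dy$. For $|x|\leq\rho_k$,
\[
H_k(x)=\frac1{\log t_k}\int_{E_k}\cos(t_k(y_1-x_1))u(y)\,dy .
\]
With $h_k:=\pi e_1/t_k$ it follows, for large $k$, that
\[
H(0)-H(h_k)\geq\frac1{\log t_k}\int_{E_k}u\,dx-C\sum_{l<k}\frac{t_l}{t_k}-C\sum_{l>k}\frac1{\log t_l}\geq c(\log t_k)^{-N-2}.
\]
So $H$ is not H\"older continuous at $0$.

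Suppose that $u\in C^{m,\alpha}_{loc}(B_2)$, and let $w$ be a derivative of $u$ of order at most $m$. Then
\[
|w(x+h)-w(x+h+z)-w(x)+w(x+z)|\leq C|h|^{\alpha/2}|z|^{\alpha/2}
\]
for $x,x+h\in B_{1/2}$ and $|z|\leq1$. Hence $I_Ju\in C^{m,\alpha/2}(B_{1/2})$. By the equation, $q*u$ differs from $I_Ju$ in $B_{1/2}$ by a multiple of $u$ and a smooth function. So $H$ is H\"older continuous near $0$, a contradiction.
\end{proof}

\appendix
\section{Dependence of the first eigenvalue on the set}

\begin{lemma}\label{tune}
Let $a>0$, let $e$ be a unit vector, and let $K\subset B_{a/2}$ be compact. For $t\geq a$ put $U_t:=B_t((t-a)e)$. Then $\Lambda(t):=\Lambda_1(U_t\setminus K)$ is continuous on $[a,\infty)$ and tends to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The balls $U_t$ increase with $t$, so $\Lambda$ is nonincreasing. The set $U_t\setminus K$ contains $B_{t-a}(te)$. The Rayleigh quotient of $\chi_R$ equals $\int\psi(\xi/R)|\hat\chi|^2d\xi\big/\int|\hat\chi|^2d\xi$, which tends to $0$ as $R\to\infty$. Hence $\Lambda(t)\to0$.

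Let $t_n\downarrow t$. By the compact embedding, a subsequence of normalized first eigenfunctions of $U_{t_n}\setminus K$ converges in $L^2$ and a.e. The limit has norm one and vanishes a.e.\ outside $U_t\setminus K$, since $|\partial U_t|=0$. Fatou's lemma gives $\Lambda(t)\leq\lim\Lambda(t_n)$, so $\Lambda$ is right continuous.

Let $t>a$ and $u\in\cD^j(U_t\setminus K)$. With a smooth partition of unity we write $u=\sum_{i=0}^n\theta_iu$, where $\theta_0\in C^\infty_c(U_t)$ and each $\theta_i$, $i\geq1$, is supported in a small ball around a point $x_i\in\partial U_t$. For $i\geq1$ we translate $\theta_iu$ by a small amount along the inner normal at $x_i$, which moves its support into $U_t\setminus K$. Since translations act continuously, $u$ is a limit in $\cD^j(\R^N)$ of functions which vanish a.e.\ on $K$ and have compact support in $U_t$. Each of these lies in $\cD^j(U_{t'}\setminus K)$ for some $t'<t$. So $\Lambda$ is left continuous.
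\end{proof}

\end{document}
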